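\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KC}{\mathrm{K}}
\newcommand{\cdim}{\mathrm{cdim}}
\newcommand{\cDim}{\mathrm{cDim}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title{Decomposition Principle and Rigidity of Hausdorff Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

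\begin{abstract}
A change of representation can be modelled by a Borel map $f$ between metric spaces. We characterise the maps that preserve Hausdorff measure, Hausdorff null sets or, in Euclidean space, Hausdorff dimension. The main tool is a decomposition principle, valid in all complete separable metric spaces. It says that $\HH^t(f(E))\le L\,\HH^s(E)$ for all $E$ if and only if, for every $L'>L$, the domain splits into countably many pieces on which $f$ satisfies a capacitary H\"older condition with constant $L'$.

It follows that one Hausdorff measure determines all the higher ones: a Borel bijection that preserves $\HH^s$ preserves $\HH^t$ for every $t>s$. It also preserves $n$-rectifiability for every $n>s$. We then settle the Weiss--Preiss isomorphism problem for all finite-dimensional normed spaces. For $0<s<\dim\V$, the Borel measure spaces $(\V,\HH^s)$ and $(\W,\HH^t)$ are isomorphic only if $s=t$ and $\V,\W$ are linearly isometric, and every isomorphism has an isometric approximate differential almost everywhere. A homeomorphism of $\R^n$ that preserves $\HH^s$ for one $s\le n-1$ is an isometry, and this range is sharp.

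Finally, we describe the maps that preserve Hausdorff or packing dimension, both geometrically and by Kolmogorov complexity. The two classes agree up to sets of Hausdorff dimension zero.
\end{abstract}

\section{Introduction}

\subsection{Preservation of dimension}

A real number can be written in many ways, and one would like to know which translations between them keep its rate of information intact. Nandakumar, Pulari and Akhil S \cite{NPS} take this question as the motivation for their study of faithful coverings. Constructive dimension survives a change of integer base \cite{HM}. It does not survive the passage to continued fractions \cite{NAV}. It survives the passage to a computable Cantor series exactly when the log-limit condition of Albeverio, Ivanenko, Lebid and Torbin \cite{AILT} holds \cite{NPS}.

Each of these results treats one kind of expansion. Here we let a change of representation be an arbitrary Borel map $f$, and we ask: \emph{Which maps preserve the size of every set?}

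When size means Hausdorff dimension, these are the DP-transformations of Albeverio, Pratsiovytyi and Torbin \cite{APT1,APT2}, who propose to view fractal geometry as the study of their invariants. Criteria are known for special classes, chiefly distribution functions of random variables with independent digits. Torbin and Voloshyn \cite{TV} report that the problem is unsolved even for independent Cantor series digits. When size means being Lebesgue null or not, the question concerns Luzin's property (N), which Pauly, Westrick and Yu \cite{PWY} relate to algorithmic randomness.

\subsection{Preservation of Hausdorff Measure}

The finest form of the question asks for the maps that preserve $\HH^s$ exactly. Lebesgue measure remembers nothing about geometry, since all the spaces $(\R^n,\HH^n)$ are Borel isomorphic. Weiss and Preiss asked whether the Borel measures $\HH^s$ and $\HH^t$, for different exponents below the ambient dimension, can be isomorphic as well. Elekes \cite{Elekes} showed under the Continuum Hypothesis that they are, if Borel sets are replaced by measurable sets.

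M\'ath\'e \cite{Mathe} gave a negative answer for Borel sets, and his paper is the closest predecessor of this one. He proves that for a Borel map $f$ on a Borel set $A\subseteq\R^n$, with values in $\R^m$, and for $\theta\in[0,1]$, some Borel $B\subseteq A$ has $\dim B=\theta\dim A$ and $\dim f(B)\le\theta\dim f(A)$. Hence an isomorphism of $(\R^n,\HH^s)$ with $(\R^m,\HH^t)$ forces $s/n=t/m$.

This leaves pairs such as $(\R^2,\HH^1)$ and $(\R,\HH^{1/2})$, and it does not describe the automorphisms of any one space. Estimates that lose constant factors cannot decide these matters, because interleaving binary digits turns $\HH^1$ on the square into $\HH^{1/2}$ on the interval up to a bounded factor. The Radon--Nikodym theorem does not apply either, because the measures are not $\sigma$-finite.

\subsection{Our Results}

The elementary reason for an inequality $\HH^t(f(E))\le L\,\HH^s(E)$ is a H\"older condition $|f(E)|^t\le L|E|^s$. We prove a converse, which we call the \emph{decomposition principle} (Theorem~\ref{thm:dec}). Once $|f(E)|^t$ is replaced by the Frostman capacity of $f(E)$, the condition must hold on each of countably many pieces, with an arbitrarily small loss in $L$. A second form of the principle characterises the maps that send $\HH^s$-null sets to $\HH^t$-null sets. We assume neither continuity nor injectivity, and the spaces need not be doubling.

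A first consequence is that a Borel bijection which preserves $\HH^s$ preserves $\HH^t$ for all $t>s$ (Theorem~\ref{thm:up}). For injective maps of Euclidean sets, the corresponding statement about dimensions follows from M\'ath\'e's theorem. The statement about measures is what leads to rigidity.

We show that such a bijection maps $n$-rectifiable sets to $n$-rectifiable sets when $n>s$, and is piecewise almost isometric on them (Theorem~\ref{thm:rect}). We classify the Borel measure spaces $(\V,\HH^s)$, where $\V$ is a finite-dimensional normed space and $0<s<\dim\V$, and we describe their isomorphisms up to Lebesgue null sets (Theorem~\ref{thm:normed}). The abstract measure space determines $s$, the dimension of $\V$ and the norm. For homeomorphisms of $\R^n$ we find the exact range of $s$ in which preserving $\HH^s$ forces an isometry (Theorem~\ref{thm:homeo}).

We then return to the rate of information. A Borel map of Euclidean sets increases the Hausdorff dimension of no set exactly when, relative to one oracle, the first $k$ bits of $f(x)$ can be computed from the first $k$ bits of $x$ and $o(k)$ further bits, for every $x$ such that $f(x)$ has positive dimension (Theorem~\ref{thm:haus}). For packing dimension the criterion is the same, with no points excepted (Theorem~\ref{thm:pack}). Applied to $f$ and $f^{-1}$, these results characterise all Borel DP-transformations. They also answer the analogues, for maps, of Problems 3 and 4 of \cite{NPS}, which ask how the Hausdorff and packing notions of faithfulness are related (Corollary~\ref{cor:groups}). Our constructive statements all involve an oracle, and we make no claim about the oracle-free conjecture of \cite{NPS}.

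\subsection{Organisation of the paper}

Section~\ref{sec:prelim} fixes notation and lists the results that we quote. The remaining sections fall into two parts.

\medskip
\noindent\textbf{Part I: The decomposition principle.}
\begin{itemize}
\item Section~\ref{sec:ctrl} defines controlled sets and proves the easy direction.
\item Section~\ref{sec:dec} proves the principle.
\item Section~\ref{sec:up} passes from one exponent to all larger ones.
\end{itemize}

\noindent\textbf{Part II: Maps that preserve measure or dimension.}
\begin{itemize}
\item Section~\ref{sec:rigid} proves the rigidity theorems.
\item Section~\ref{sec:dim} treats Hausdorff, packing and constructive dimension.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $X$ and $Y$ are Borel subsets of complete separable metric spaces, and both metrics are written $d$. The diameter of $U$ is $|U|$, with $|\emptyset|=0$, and $B(x,r)$ is a closed ball. Apart from Hausdorff measures, a \emph{measure} is a finite Borel measure, extended to its completion. The image of $\mu$ under $f$ is $f_*\mu$. A map is \emph{$c$-bi-Lipschitz} if it and its inverse are $c$-Lipschitz.

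In Euclidean space, $\DD_k$ is the family of half-open dyadic cubes of side $2^{-k}$, for $k\ge0$. The cube of $\DD_k$ that contains $x$ is $Q_k(x)$, and $N_k(S)$ is the number of cubes of $\DD_k$ that meet $S$.

\subsection{Hausdorff Measure}

For $s>0$ and $0<\delta\le\infty$, let $\HH^s_\delta(E)$ be the infimum of $\sum_i|U_i|^s$ over countable covers of $E$ by sets of diameter at most $\delta$. Put $\HH^s=\lim_{\delta\to0}\HH^s_\delta$. We use no normalising constant. We write $\dim$ for Hausdorff dimension and $\Dim$ for packing dimension. In $\R^n$, the number $\Dim E$ is the infimum of $\sup_i\limsup_k k^{-1}\log_2N_k(S_i)$ over countable covers of $E$ by compact sets $S_i$.

\begin{fact}[Howroyd \cite{Howroyd}]\label{f:how}
If $S\subseteq Y$ is analytic, then $\HH^t(S)$ is the supremum of $\HH^t(K)$ over compact sets $K\subseteq S$ with $\HH^t(K)<\infty$.
\end{fact}

For a measure $\nu$ on $Y$, consider the Borel function $\Theta^t(\nu,y)=\limsup_{r\to0}\nu(B(y,r))/r^t$.

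\begin{fact}[Density theorems {\cite[2.10.18--19]{Federer}}]\label{f:dens}
Let $S\subseteq Y$ be Borel.
\begin{enumerate}
\item[(a)] If $\HH^t(S)<\infty$ and $\eps>0$, then $\HH^t$-almost all of $S$ is a countable disjoint union of Borel sets $S_i$ with $\HH^t(S_i\cap U)\le(1+\eps)|U|^t$ for all $U$.
\item[(b)] If $\Theta^t(\nu,\cdot)>c>0$ on $S$, then $\HH^t(S)\le10^t\nu(S)/c$.
\end{enumerate}
\end{fact}

Part (a) restates the bound $1$ for the upper density over arbitrary sets. Indeed, the points $y\in S$ with $\HH^t(S\cap U)\le(1+\eps)|U|^t$ whenever $y\in U$ and $|U|<1/j$ form a relatively closed set. These sets exhaust almost all of $S$, and we cut the $j$th into pieces of diameter less than $1/j$.

We also use the $5r$ covering lemma. It says that a family of balls of bounded radii in $Y$ has a countable disjoint subfamily whose fivefold enlargements cover its union.

\begin{fact}[Busemann \cite{Busemann}, Kirchheim \cite{Kirchheim}]\label{f:norm}
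In a normed space of dimension $n$, the measure $\HH^n$ is a Haar measure. It satisfies $\HH^n(U)\le|U|^n$ for all $U$, with equality for balls.
\end{fact}

A Borel set is \emph{$n$-rectifiable} if $\HH^n$-almost all of it is covered by countably many Lipschitz images of subsets of $\R^n$.

\begin{fact}[Kirchheim \cite{Kirchheim}]\label{f:rect}
Let $S$ be $n$-rectifiable and $c>1$. Then $\HH^n$-almost all of $S$ is a countable union of $c$-bi-Lipschitz images of compact subsets of $n$-dimensional normed spaces.
\end{fact}

\subsection{Borel maps}

\begin{fact}[see Kechris \cite{Kechris}]\label{f:borel}
Let $f:X\to Y$ be Borel and let $E\subseteq X$ be Borel.
\begin{enumerate}
\item[(a)] The set $f(E)$ is analytic, hence universally measurable. It is Borel if $f$ is injective.
\item[(b)] There is a universally measurable $u:f(E)\to E$ with $f(u(y))=y$.
\item[(c)] Any countable family of Borel subsets of $X$ can be made clopen in a finer Polish topology with the same Borel sets. In particular, $f$ can be made continuous in this way.
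\end{enumerate}
\end{fact}

\subsection{Constructive dimension}

Let $\KC^A$ be prefix-free Kolmogorov complexity relative to the oracle $A$. The constructive dimension and the constructive strong dimension of $x\in\R^n$ are
\[
\cdim^A(x)=\liminf_{k\to\infty}\frac{\KC^A(Q_k(x))}{k},\qquad
\cDim^A(x)=\limsup_{k\to\infty}\frac{\KC^A(Q_k(x))}{k}.
\]

\begin{fact}[Point-to-set principle, J.~Lutz and N.~Lutz \cite{LL}]\label{f:psp}
For every $E\subseteq\R^n$,
\[
\dim E=\min_A\sup_{x\in E}\cdim^A(x),\qquad \Dim E=\min_A\sup_{x\in E}\cDim^A(x).
\]
\end{fact}

\section{Controlled sets}\label{sec:ctrl}

\subsection{Frostman capacity}

\begin{definition}
A measure $\nu$ on $Y$ is \emph{$t$-Frostman} if $\nu(U)\le|U|^t$ for all Borel $U$. The \emph{capacity} of an analytic set $S\subseteq Y$ is
\[
\CC^t(S)=\sup\{\nu(S):\nu\text{ is $t$-Frostman}\}.
\]
\end{definition}

This is the dual form of the weighted Hausdorff content used by Howroyd \cite{Howroyd}. It is monotone and countably subadditive, and $\CC^t(S)\le\HH^t_\infty(S)\le\min\{|S|^t,\HH^t(S)\}$. It does not change when $Y$ is completed.

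\begin{lemma}\label{lem:power}
For $\lambda\ge1$ we have $\CC^{\lambda t}(S)\le\CC^t(S)^\lambda$.
\end{lemma}

\begin{proof}
Let $\nu$ be $\lambda t$-Frostman with $a=\nu(S)>0$. Then
\[
\nu(S\cap U)\le\min\{a,|U|^{\lambda t}\}\le a^{1-1/\lambda}|U|^t.
\]
So $a^{1/\lambda-1}\nu|_S$ is $t$-Frostman, and it gives $S$ the mass $a^{1/\lambda}$.
\end{proof}

\subsection{Controlled sets and Hausdorff measure}

Fix a Borel map $f:X\to Y$ and exponents $s,t>0$.

\begin{definition}
Let $0<L<\infty$. A Borel set $Z\subseteq X$ is \emph{$L$-controlled} for $(f,s,t)$ if
\[
\CC^t(f(E))\le L|E|^s\quad\text{for every Borel }E\subseteq Z.
\]
It is \emph{controlled} if it is $L$-controlled for some $L$.
\end{definition}

Unlike a H\"older condition, this allows $f$ to tear a small set into many distant parts.

\begin{lemma}\label{lem:easy}
If $Z$ is a countable union of $L$-controlled sets, then $\HH^t(f(E))\le L\,\HH^s(E)$ for all $E\subseteq Z$.
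\end{lemma}

\begin{proof}
Since $\HH^s$ is Borel regular, we may assume that $E$ is Borel. Splitting $E$ into disjoint Borel parts, we may assume that it is $L$-controlled. Let $S\subseteq f(E)$ be compact with $\HH^t(S)<\infty$, and take the sets $S_i$ of Fact~\ref{f:dens}(a). The measure $(1+\eps)^{-1}\HH^t|_{S_i}$ is $t$-Frostman. Hence for every Borel cover $\{U_j\}$ of $E\cap f^{-1}(S_i)$,
\[
\HH^t(S_i)\le\sum_j\HH^t\bigl(S_i\cap f(E\cap U_j)\bigr)\le(1+\eps)L\sum_j|U_j|^s.
\]
Thus $\HH^t(S_i)\le(1+\eps)L\,\HH^s(E\cap f^{-1}(S_i))$. The sets $f^{-1}(S_i)$ are disjoint and Borel, so $\HH^t(S)\le(1+\eps)L\,\HH^s(E)$. Let $\eps\to0$ and apply Fact~\ref{f:how}.
\end{proof}

\section{Decomposition principle for Borel maps}\label{sec:dec}

We now prove the converse of Lemma~\ref{lem:easy}. Fix $\Lambda\in(0,\infty]$ and numbers $0<L_1<L_2<\cdots$ tending to $\Lambda$. Let $\II$ be the family of countable unions of sets, each of which is $L$-controlled for some $L<\Lambda$. This is a $\sigma$-ideal of Borel sets. We assume that $X\notin\II$, and we aim to prove the following, where $a/\infty=0$:
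\begin{equation}\label{eq:goal}
\begin{gathered}
\text{for each $\theta\in(0,1)$ there are a Borel set $F\subseteq X$ and $a\in(0,\infty)$ with}\\
\HH^s(F)\le a/\Lambda\qquad\text{and}\qquad\HH^t(f(F))\ge\theta a.
\end{gathered}
\end{equation}

The set $F$ is built in stages. At each stage we move almost all the available mass into small sets whose images have large capacity. The use of a maximal family to pass from a qualitative hypothesis to a quantitative bound recalls Nikishin's theorem \cite{Nikishin}. The nested construction is in the spirit of Falconer's sets with large intersection \cite{Falconer}. The additional difficulty here is that we cannot afford to lose a constant factor.

\subsection{Heavy sets}

By Fact~\ref{f:borel}(c), there is a complete separable metric $d^*$ on $X$ with the same Borel sets such that
\[
d^*(x,x')\ge d(x,x')+d(f(x),f(x')).
\]
To obtain it, add the right side to a complete metric for a finer Polish topology in which $f$ is continuous. A star marks notions that refer to $d^*$, and supports of measures on $X$ are taken in $d^*$. The symbol $|E|$ still denotes the diameter in $d$.

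Put $c(E)=\CC^t(f(E))$. Call a measure $\mu$ on $X$ \emph{admissible} if $f_*\mu$ is $t$-Frostman. Then, for Borel $E$,
\begin{equation}\label{eq:lift}
c(E)=\sup\{\mu(K):\mu\text{ admissible},\ K\subseteq E\text{ $*$-compact}\}.
\end{equation}
Indeed, $\mu(K)\le f_*\mu(f(E))$. Conversely, if $\nu$ is $t$-Frostman and $u$ is as in Fact~\ref{f:borel}(b), then $u_*(\nu|_{f(E)})$ is admissible, is carried by $E$, and is inner regular with respect to $*$-compact sets.

Define the \emph{essential capacity}
\[
\hat c(E)=\inf_{T\in\II}c(E\setminus T).
\]
The infimum is attained, since $\II$ is closed under countable unions. For the same reason, one $T$ attains it for countably many sets $E$ at once.

A \emph{basic ball} of $(X,d^*)$ or of $Y$ is an open ball with rational radius and centre in a fixed countable dense set. Let $\mathcal A$ be the countable algebra generated by the basic balls of $(X,d^*)$ and the preimages of the basic balls of $Y$. Fix $T_0\in\II$ with
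\begin{equation}\label{eq:T0}
c(A\setminus T_0)=\hat c(A)\quad\text{for all }A\in\mathcal A.
\end{equation}

\begin{definition}
A Borel set $E\subseteq X$ is \emph{$L$-heavy} if $\hat c(E)>L|E|^s$.
\end{definition}

\begin{lemma}\label{lem:heavy}
Let $0<L<\Lambda$. Every Borel set $Z\notin\II$ contains $L$-heavy sets of arbitrarily small $*$-diameter.
\end{lemma}

\begin{proof}
By separability, $Z$ has Borel subsets outside $\II$ of arbitrarily small $*$-diameter. So it suffices to find one heavy subset. Suppose that there is none. Choose $T\in\II$ with $c((Z\cap A)\setminus T)=\hat c(Z\cap A)$ for all $A\in\mathcal A$.

Let $K\subseteq Z\setminus T$ be $*$-compact and let $\eps>0$. Some finite union $A$ of basic balls contains $K$ and has $|A|\le|K|+\eps$. Then
\[
c(K)\le\hat c(Z\cap A)\le L(|K|+\eps)^s.
\]
Letting $\eps\to0$ and using \eqref{eq:lift}, we see that $Z\setminus T$ is $L$-controlled. So $Z\in\II$, a contradiction.
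\end{proof}

\subsection{Images of finite measure}

\begin{lemma}\label{lem:finite}
If some Borel set $Z\notin\II$ has $\HH^t(f(Z))<\infty$, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
For Borel $E\subseteq Z$ put $h(E)=\HH^t(f(E))\ge c(E)$. Call $E$ \emph{reduced} if $h(E\setminus T)=h(E)>0$ for all $T\in\II$. If $E$ is $L$-heavy and $T\in\II$ minimises $h(E\setminus T)$, then $E'=E\setminus T$ is reduced and $h(E')>L|E'|^s$. By Lemma~\ref{lem:heavy}, every Borel subset of $Z$ outside $\II$ contains such sets $E'$ of arbitrarily small $*$-diameter.

Let $E$ be reduced and let $k\ge1$. Take a maximal family of reduced sets $E'\subseteq E$ that have pairwise disjoint images, $*$-diameter at most $1/k$, and $h(E')>L_k|E'|^s$. The family is countable because $h(E)<\infty$. Its images cover almost all of $f(E)$. Otherwise the remainder contains a Borel set $S$ of positive measure. Removing $E\cap f^{-1}(S)$ from $E$ decreases $h$, so this set is not in $\II$. It therefore contains a further member for the family, a contradiction.

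Start with a reduced set $E_0$ as generation $0$, and let $a=h(E_0)$. Obtain generation $k$ by applying the preceding paragraph to each member of generation $k-1$. The images of the members of generation $k$ are disjoint and cover almost all of $f(E_0)$. Hence $\sum|E|^s\le a/L_k$, where the sum is over that generation. Let $F$ be the set of points that lie, for every $k$, in the $*$-closure of a member of generation $k$. Then $\HH^s(F)\le a/\Lambda$.

For almost every $y\in f(E_0)$, each generation has exactly one member $E_k$ with $y\in f(E_k)$. These members are nested. Choose $x_k\in E_k$ with $f(x_k)=y$. The sequence $(x_k)$ is $*$-Cauchy, its limit $x$ lies in $F$, and $f(x)=y$. So $\HH^t(f(F))\ge a$.
\end{proof}

\subsection{Thin measures}

In this subsection we assume the opposite alternative:
\begin{equation}\label{eq:case2}
\text{every Borel set $Z$ with $\HH^t(f(Z))<\infty$ belongs to $\II$.}
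\end{equation}
It lets us find measures that have almost extremal mass and yet use very little of the Frostman bound at small scales.

\begin{definition}
A measure $\mu$ on $X$ is \emph{$\eta$-thin} if it is admissible, its support is $*$-compact, $\mu(T_0)=0$, and $f_*\mu(U)\le\eta|U|^t$ for all Borel sets $U$ of sufficiently small diameter.
\end{definition}

\begin{lemma}\label{lem:thin}
If $0<b<\hat c(E)$ and $\eta>0$, then there is an $\eta$-thin measure of mass $b$ with support in $E$.
\end{lemma}

\begin{proof}
Fix $b<b'<\hat c(E)$ and an integer $p>2^t/\eta$. We choose admissible measures $\mu_1,\dots,\mu_p$ of mass $b'$ in turn. Given $\mu_i$, put $\nu_i=f_*\mu_i$ and $D_i=\{y:\Theta^t(\nu_i,y)>0\}$. By Fact~\ref{f:dens}(b), $D_i$ is a countable union of Borel sets of finite $\HH^t$ measure. So $f^{-1}(D_i)\in\II$ by \eqref{eq:case2}. By \eqref{eq:lift}, we can therefore take $\mu_i$ to be carried by
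\[
E\setminus\bigl(T_0\cup f^{-1}(D_1\cup\dots\cup D_{i-1})\bigr).
\]

For $j<i$ we have $\nu_i(D_j)=0$, so Fact~\ref{f:dens}(b) gives $\HH^t(D_i\cap D_j)=0$. The average $\mu=p^{-1}\sum_i\mu_i$ is admissible, so $\nu=f_*\mu$ vanishes on these intersections. Thus $\nu$-almost every $y$ lies in at most one $D_i$, and at such a point $\Theta^t(\nu,y)\le2^t/p<\eta$.

It follows that for some $\delta>0$ the Borel set
\[
S=\{y:\nu(B(y,r))\le\eta r^t\text{ for all }0<r<\delta\}
\]
has $\nu(S)>b$. Restrict $\mu$ to a $*$-compact subset of $E\cap f^{-1}(S)$ of mass at least $b$, and scale it down to mass $b$. The result is $\eta$-thin, because a set $U$ that meets $S$ at $y$ lies in $B(y,|U|)$.
\end{proof}

The next lemma is one stage of the construction.

\begin{lemma}\label{lem:step}
Let $0<\eps<1/3$, $0<L<\Lambda$ and $\eta,\kappa>0$. Let $\mu$ be an $(\eps^2/12^t)$-thin measure of mass $a>0$. Then there is an $\eta$-thin measure $\mu'$ such that:
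\begin{enumerate}
\item $(1-3\eps)a\le\mu'(X)\le a$;
\item $\supp\mu'$ is a finite union of sets $E_i$ with $|E_i|\le\kappa$ and $L\sum_i|E_i|^s<a$;
\item every point of $\supp\mu'$ is within $*$-distance $\kappa$ of $\supp\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that the thinness bound for $\mu$ holds whenever $|U|\le12\delta$. Decrease $\kappa$ so that $(\delta+2\kappa)^t\le(1+\eps)\delta^t$. Cover $\supp\mu$ by finitely many disjoint members of $\mathcal A$, each of $*$-diameter at most $\kappa$ and each meeting $\supp\mu$. Call them \emph{cells}.

A \emph{packet} is a measure $\pi$ of some mass $b>0$ that is $(\eta b/a)$-thin, has its support in one cell, and satisfies $L|\supp\pi|^s<b$. Consider families of packets whose sum $\sigma$ satisfies
\begin{align}
\sigma(P)&\le\mu(P)&&\text{for every cell }P,\label{eq:c1}\\
f_*\sigma(U)&\le(1+\eps)|U|^t&&\text{for every Borel $U$ with }|U|\le\delta.\label{eq:c2}
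\end{align}
The empty family qualifies, and a family qualifies if all its finite subfamilies do. By Zorn's lemma there is a maximal one. It is countable by \eqref{eq:c1}. Let $\sigma$ be its sum. We show that $\sigma(X)\ge(1-\eps)a$.

Call $y\in Y$ \emph{blocked} if $f_*\sigma(B(y,r))>\eps r^t$ for some $0<r\le\delta$. The $5r$ covering lemma gives disjoint balls $B(y_i,r_i)$ of this kind whose fivefold enlargements cover the blocked points. Thus $\sum_ir_i^t\le a/\eps$. Choose basic balls $B_i\supseteq B(y_i,5r_i)$ with $|B_i|\le12r_i$, and put $W=\bigcup_if^{-1}(B_i)$. The thinness of $\mu$ gives
\begin{equation}\label{eq:W}
\mu(W)\le\frac{\eps^2}{12^t}\sum_i|B_i|^t\le\eps a.
\end{equation}

Let $P$ be a cell with $\sigma(P)<\mu(P)$. We claim that $P\setminus W\in\II$. If not, Lemma~\ref{lem:heavy} gives a Borel set $E\subseteq P\setminus W$ and a number $b$ with
\[
L|E|^s<b<\min\{\hat c(E),\ \mu(P)-\sigma(P)\}.
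\]
We take $b$ different from the masses of all packets in the family. Lemma~\ref{lem:thin} gives a packet $\pi$ of mass $b$ with support in $E$. Adding it preserves \eqref{eq:c1}. If $|U|\le\delta$ and $f_*\pi(U)>0$, then $|U|>0$ and $U$ contains a point that is not blocked. Hence $f_*\sigma(U)\le\eps|U|^t$, while $f_*\pi(U)\le|U|^t$. So \eqref{eq:c2} is preserved too. This contradicts maximality and proves the claim.

For the same cell, the set $A_k=P\setminus\bigcup_{i\le k}f^{-1}(B_i)$ lies in $\mathcal A$. Using $\mu(T_0)=0$, then \eqref{eq:T0}, and then the claim, we get
\[
\mu(P\setminus W)\le c(A_k\setminus T_0)=\hat c(A_k)\le c(A_k\cap W)\le\sum_{i>k}|B_i|^t.
\]
The right side tends to $0$. So $\mu(P)=\mu(P\cap W)$ for every cell with $\sigma(P)<\mu(P)$. Summing over these cells and using \eqref{eq:W} gives $a-\sigma(X)\le\eps a$.

The bound in \eqref{eq:c2} also holds when $|U|>\delta$. Indeed, if the image of a cell meets $U$, then it lies in the closed $\kappa$-neighbourhood of $U$. By \eqref{eq:c1} and the admissibility of $\mu$,
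\[
f_*\sigma(U)\le(|U|+2\kappa)^t\le(1+\eps)|U|^t.
\]

Take finitely many packets of the family with total mass at least $(1-2\eps)a$. Let $\mu'$ be their sum divided by $1+\eps$, and let the $E_i$ be their supports. Then $\mu'$ is admissible. It is $\eta$-thin because the thinness constants of the packets add up to at most $\eta$. Properties 1--3 follow from the definitions of cells and packets.
\end{proof}

\begin{lemma}\label{lem:infinite}
If \eqref{eq:case2} holds, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Choose $\eps_k\in(0,1/3)$ with $\prod_k(1-3\eps_k)\ge\theta$, and put $\eta_k=\eps_k^2/12^t$. Lemmas~\ref{lem:heavy} and~\ref{lem:thin} give an $\eta_1$-thin measure $\mu_1$ of some mass $a>0$. Let $r_1=1$.

Given $\mu_k$ and $r_k$, apply Lemma~\ref{lem:step} with $\eps=\eps_k$, $L=L_k$, $\eta=\eta_{k+1}$ and $\kappa=r_k/2$. This gives $\mu_{k+1}$ and finitely many sets $E_i$. Choose $0<r_{k+1}\le r_k/2$ so small that
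\begin{equation}\label{eq:cost}
L_k\sum_i(|E_i|+2r_{k+1})^s\le a.
\end{equation}
All the measures $\mu_k$ have mass between $\theta a$ and $a$. The $*$-closed sets
\[
F_k=\{x:d^*(x,\supp\mu_k)\le r_k\}
\]
decrease. Their intersection $F$ satisfies $\HH^s(F)\le a/\Lambda$ by \eqref{eq:cost}.

Let $\{U_j\}$ be a countable open cover of $f(F)$, and put $O=\bigcup_jf^{-1}(U_j)$. We claim that $F_k\subseteq O$ for some $k$. Otherwise pick $x_k\in F_k\setminus O$ for every $k$. For each $l$, all but finitely many $x_k$ are within $*$-distance $r_l$ of the $*$-compact set $\supp\mu_l$. So the sequence is totally bounded in $d^*$, and a subsequence converges to a point of $F\setminus O$, which is impossible. For $k$ as in the claim,
\[
\theta a\le\mu_k(O)\le\sum_j|U_j|^t.
\]
Open covers suffice to compute $\HH^t$, so $\HH^t(f(F))\ge\theta a$.
\end{proof}

\subsection{The decomposition principle}

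Lemmas~\ref{lem:finite} and~\ref{lem:infinite} together show that $X\notin\II$ always implies \eqref{eq:goal}.

\begin{theorem}[Decomposition principle]\label{thm:dec}
Let $X,Y$ be Borel subsets of complete separable metric spaces. Let $f:X\to Y$ be Borel, and let $s,t,L>0$.
\begin{enumerate}
\item[(i)] $\HH^t(f(E))\le L\,\HH^s(E)$ for all Borel $E\subseteq X$ if and only if, for every $L'>L$, the space $X$ is a countable union of $L'$-controlled sets.
\item[(ii)] $f$ maps $\HH^s$-null sets to $\HH^t$-null sets if and only if $X$ is a countable union of controlled sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are sufficient by Lemma~\ref{lem:easy}. If the decomposition in (i) fails for some $L'>L$, take $\Lambda=L'$ and $L/L'<\theta<1$. Then \eqref{eq:goal} gives a Borel set $F$ with $\HH^t(f(F))>L\,\HH^s(F)$. If the decomposition in (ii) fails, take $\Lambda=\infty$. Then \eqref{eq:goal} gives an $\HH^s$-null set whose image is not $\HH^t$-null.
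\end{proof}

\section{One Hausdorff measure determines the higher ones}\label{sec:up}

\begin{theorem}\label{thm:up}
Let $f:X\to Y$ be Borel, let $s,t,L>0$, and let $\lambda\ge1$.
\begin{enumerate}
\item[(i)] If $\HH^t(f(E))\le L\,\HH^s(E)$ for all Borel $E$, then $\HH^{\lambda t}(f(E))\le L^\lambda\,\HH^{\lambda s}(E)$ for all $E$.
\item[(ii)] If $f$ maps $\HH^s$-null sets to $\HH^t$-null sets, then it maps $\HH^{\lambda s}$-null sets to $\HH^{\lambda t}$-null sets.
\end{enumerate}
In particular, a Borel bijection that preserves $\HH^s$ preserves $\HH^u$ for every $u>s$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:power}, a set that is $L'$-controlled for $(f,s,t)$ is $(L')^\lambda$-controlled for $(f,\lambda s,\lambda t)$. Now use Theorem~\ref{thm:dec} and Lemma~\ref{lem:easy}. For the last statement, apply (i) to $f$ and to $f^{-1}$, which is Borel by Fact~\ref{f:borel}(a).
\end{proof}

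\begin{remark}
These theorems apply to coverings by digit cylinders. Let $X$ be bounded. Let $\Phi$ consist of the cells of a refining sequence of countable Borel partitions, starting with $\{X\}$, such that the cells around each point shrink to it. For $x\ne y$, let $d_\Phi(x,y)$ be the diameter of the last cell that contains both points. This is a separable ultrametric, and its Hausdorff measures are the measures $\HH^s(\cdot,\Phi)$ of \cite{AILT,NPS}, in which only members of $\Phi$ may be used in covers. Take $f$ to be the inclusion of $X$ in the completion of $(X,d_\Phi)$. Then Theorem~\ref{thm:dec} decides when $\HH^s(\cdot,\Phi)$ is comparable to $\HH^s$. By Theorem~\ref{thm:up}, comparability at one exponent implies it at all larger exponents.
\end{remark}

\section{Rigidity of Hausdorff Measures}\label{sec:rigid}

\subsection{From capacity to distance}

Control at two different exponents prevents tearing. If the image of a ball has full volume but almost the least possible capacity, then most of it lies in one set of the expected diameter.

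\begin{lemma}\label{lem:holder}
Let $n\ge1$ be an integer, let $0<s<n$, and let $\alpha,\eps>0$. Put $t=s/\alpha$ and $m=n/\alpha$. There is $\eta>0$ with the following property. Suppose that $K$ is a compact subset of an $n$-dimensional normed space and that $g:K\to Y$ is continuous, with
\begin{align}
\CC^t(g(E))&\le(1+\eta)|E|^s&&\text{for all Borel }E\subseteq K,\label{eq:ha}\\
\HH^n(g^{-1}(U))&\le(1+\eta)|U|^m&&\text{for all Borel }U\subseteq Y.\label{eq:hb}
\end{align}
Then $\HH^n$-almost all of $K$ is covered by countably many compact subsets, on each of which $d(g(x),g(y))\le(1+\eps)\|x-y\|^\alpha$.
\end{lemma}

\begin{proof}
Put $C=2^{1+\alpha}/(1-2^{-\alpha})$. Choose $\theta\in(0,1/2)$ and $0<\delta<\theta^n/2$ with $\delta+2C\theta^\alpha\le\eps$. The number $\eta\in(0,1/2)$ will be small in terms of $\delta$, $m$ and $t$.

Call a closed ball $B$ of positive radius \emph{full} if $\HH^n(B\cap K)\ge(1-\eta)|B|^n$. We first show that every full ball has a Borel subset $G(B)\subseteq B\cap K$ with
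\begin{equation}\label{eq:core}
\HH^n(G(B))\ge(1-\delta)|B|^n,\qquad|g(G(B))|\le(1+\delta)|B|^\alpha.
\end{equation}
Let $R=|B|^\alpha$, $q=1-2\eta$ and $\nu=g_*(\HH^n|_{B\cap K})$. Suppose that $\nu(U)\le qR^{m-t}|U|^t$ for all Borel $U$. Then
\[
\CC^t(g(B\cap K))\ge\frac{(1-\eta)R^m}{qR^{m-t}}>(1+\eta)R^t=(1+\eta)|B|^s,
\]
contrary to \eqref{eq:ha}. So, by Fact~\ref{f:norm} and \eqref{eq:hb}, some Borel set $U$ satisfies
\[
qR^{m-t}|U|^t<\nu(U)\le\min\{R^m,(1+\eta)|U|^m\}.
\]
Since $t<m$, this gives
\[
\Bigl(\frac{q}{1+\eta}\Bigr)^{1/(m-t)}\le\frac{|U|}{R}\le q^{-1/t}.
\]
For small $\eta$ we obtain $|U|\le(1+\delta)R$ and $\nu(U)\ge(1-\delta)R^m$. The set $G(B)=B\cap g^{-1}(U)$ satisfies \eqref{eq:core}.

Let $K_j$ be the set of $x\in K$ such that every ball $B\ni x$ with $0<|B|\le1/j$ is full. By the Lebesgue density theorem, these sets cover almost all of $K$. Let $x\in K_j$ and $0<2r\le1/j$, and put $B_i=B(x,2^{-i}r)$. Since $(1-\delta)2^{-n}>\delta$, the sets $G(B_i)$ and $G(B_{i+1})$ intersect. Points of these intersections converge to $x$. By continuity,
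\begin{equation}\label{eq:chain}
d(g(z),g(x))\le\sum_{i\ge0}2|B_i|^\alpha=Cr^\alpha\quad\text{for all }z\in G(B(x,r)).
\end{equation}

Now let $x,y\in K_j$ with $0<\ell=\|x-y\|\le1/j$. Let $B$ be the ball of diameter $\ell$ centred at their midpoint. The set $B\cap B(x,\theta\ell)$ contains $x+\theta(B-x)$, which has measure $\theta^n\ell^n>2\delta\ell^n$. Each of $G(B)$ and $G(B(x,\theta\ell))$ omits measure at most $\delta\ell^n$ from its ball. So these two sets intersect, and the same holds with $y$ in place of $x$. From \eqref{eq:core} and \eqref{eq:chain},
\[
d(g(x),g(y))\le(1+\delta+2C\theta^\alpha)\ell^\alpha\le(1+\eps)\ell^\alpha.
\]
To finish, cut each $K_j$ into finitely many sets of diameter at most $1/j$ and take their closures.
\end{proof}

\subsection{Rectifiable sets}

\begin{theorem}\label{thm:rect}
Let $f:X\to Y$ be a Borel bijection that preserves $\HH^s$. Let $n>s$ be an integer, and let $S\subseteq X$ be $n$-rectifiable. Then $f(S)$ is $n$-rectifiable. For every $\eps>0$, $\HH^n$-almost all of $S$ is covered by countably many Borel sets on which $f$ is $(1+\eps)$-bi-Lipschitz.
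\end{theorem}

\begin{proof}
By Theorem~\ref{thm:up}, $f$ preserves $\HH^n$, which is $\sigma$-finite on $S$. Let $c>1$. We combine Fact~\ref{f:rect}, Theorem~\ref{thm:dec}, Lusin's theorem and Fact~\ref{f:dens}(a). They show that almost all of $S$ is covered by countably many compact sets $S'$ such that:
\begin{itemize}
\item $S'=\varphi(K)$, where $K$ lies in an $n$-dimensional normed space and $\varphi$ is $c$-bi-Lipschitz;
\item $S'$ is $c$-controlled for $(f,s,s)$, and $f|_{S'}$ is continuous;
\item $\HH^n(f(S')\cap U)\le c|U|^n$ for all $U$.
\end{itemize}
The map $g=f\circ\varphi$ satisfies \eqref{eq:ha} and \eqref{eq:hb} with $\alpha=1$ and with $c^{n+1}$ in place of $1+\eta$. Take $c$ close to $1$ and apply Lemma~\ref{lem:holder} with $\eps/2$. We find that $f$ is $(1+\eps)$-Lipschitz on countably many compact sets that cover almost all of $S$. Hence $f(S)$ is $n$-rectifiable. Apply the same argument to $f^{-1}$ on $f(S)$, and take a common refinement.
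\end{proof}

\subsection{Isomorphisms of Hausdorff measures on normed spaces}

Recall that a linear map $T$ is the \emph{approximate differential} of $f$ at $x$ if $f(y)=f(x)+T(y-x)+o(\|y-x\|)$ as $y\to x$ within a set of Lebesgue density one at $x$. It is unique when it exists.

\begin{theorem}\label{thm:normed}
Let $\V,\W$ be normed spaces of finite dimensions $n,m$. Let $X\subseteq\V$ and $Y\subseteq\W$ be Borel sets of positive Lebesgue measure, and let $0<s<n$ and $t>0$. Suppose that $f:X\to Y$ is a Borel bijection with $\HH^t(f(E))=\HH^s(E)$ for all Borel $E\subseteq X$. Then $m=n$ and $t=s$. At Lebesgue almost every point, $f$ has an approximate differential, which is a linear isometry of $\V$ onto $\W$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:up} to $f$ and $f^{-1}$ with $\lambda=n/s$. It gives $\HH^{\lambda t}(f(E))=\HH^n(E)$ for all Borel $E$. So $\HH^{\lambda t}$ is nonzero and $\sigma$-finite on $Y$, which forces $\lambda t=\dim Y=m$. In particular $t<m$. Put $\alpha=n/m=s/t$.

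Fix $\eps>0$, and take $\eta$ from Lemma~\ref{lem:holder}. By Theorem~\ref{thm:dec} and Lusin's theorem, almost all of $X$ is covered by countably many compact sets on which $f$ is continuous and satisfies \eqref{eq:ha}. Condition \eqref{eq:hb} holds as well, since $\HH^n(f^{-1}(U))=\HH^m(U)\le|U|^m$ for Borel $U\subseteq Y$. So the lemma applies to $f$. It applies to $f^{-1}$ in the same way, with exponent $1/\alpha$. As $f$ preserves Lebesgue null sets in both directions, almost all of $X$ is covered by countably many Borel sets $Z$ on which
\begin{equation}\label{eq:two}
\|f(x)-f(y)\|\le(1+\eps)\|x-y\|^\alpha,\qquad\|x-y\|\le(1+\eps)\|f(x)-f(y)\|^{1/\alpha}.
\end{equation}

One of these sets has positive measure. Near a density point it contains three points $x-v,x,x+v$ with $v\ne0$. By \eqref{eq:two} and the triangle inequality,
\[
2\|v\|\le(1+\eps)\bigl(2(1+\eps)\bigr)^{1/\alpha}\|v\|.
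\]
Dividing by $\|v\|$ and letting $\eps\to0$ gives $\alpha\le1$. By symmetry, $\alpha=1$. Thus $m=n$ and $t=s$.

Now $f$ is $(1+\eps)$-bi-Lipschitz on each $Z$. Extend $f|_Z$ to a Lipschitz map of $\V$ into $\W$. By Rademacher's theorem, the extension is differentiable at almost every density point of $Z$. At such a point its differential is $(1+\eps)$-bi-Lipschitz, and is the approximate differential of $f$. Let $\eps\to0$ along a sequence.
\end{proof}

Up to Lebesgue null sets, the description in the proof is complete. Suppose that an injective Borel map is, for every $\eps$, $(1+\eps)$-bi-Lipschitz on countably many Borel sets that cover almost all of $X$. Then its restriction to a set of full measure preserves every Hausdorff measure $\HH^u$.

\begin{corollary}\label{cor:class}
Let $\V,\W$ be finite-dimensional normed spaces, let $0<s<\dim\V$, and let $t>0$. The Borel measure spaces $(\V,\HH^s)$ and $(\W,\HH^t)$ are isomorphic if and only if $s=t$ and $\V$ is linearly isometric to $\W$.
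\end{corollary}

In particular, $(\R^2,\HH^1)$ is not isomorphic to $(\R,\HH^{1/2})$, and the Euclidean and maximum norms give non-isomorphic measures $\HH^1$ on the plane. The corollary does not depend on how the measures are normalised, because a dilation multiplies $\HH^s$ by any given positive constant.

\subsection{Homeomorphisms of Euclidean space}

We use De Giorgi's isoperimetric theorem \cite[Theorem 14.1]{Maggi}. It says that a set whose volume equals that of a ball, and whose perimeter is at most that of the ball, agrees almost everywhere with a translate of the ball. We also use that the perimeter of an open set is at most the surface measure of its boundary \cite[Proposition 3.62]{AFP}.

\begin{theorem}\label{thm:homeo}
Let $n\ge2$ and $0<s\le n-1$. Let $\Omega\subseteq\R^n$ be open and connected. Every continuous injection $f:\Omega\to\R^n$ that preserves $\HH^s$ is the restriction of a Euclidean isometry. On the other hand, there is a homeomorphism of $\R^n$ that is not an isometry and preserves $\HH^u$ for every $u>n-1$.
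\end{theorem}

\begin{proof}
By invariance of domain, $f$ is a homeomorphism onto an open set. By Theorem~\ref{thm:up}, it preserves both $\HH^{n-1}$ and $\HH^n$. Let $B$ be an open ball with closure in $\Omega$. The open set $f(B)$ has the volume of $B$, and its boundary $f(\partial B)$ has the surface measure of $\partial B$. So $f(B)$ agrees almost everywhere with a translate of $B$. Being open, it lies in the closure of that translate.

Taking antipodal points of $\partial B$, we see that $f$ is locally $1$-Lipschitz. The same holds for $f^{-1}$. So $f$ preserves distances locally, and hence agrees locally with an isometry of $\R^n$. Since $\Omega$ is connected, this is the same isometry everywhere.

For the example, let $C\subseteq\R$ be a Cantor set of Hausdorff dimension zero, and let $\psi$ be the distribution function of a nonatomic probability measure on $C$. Put
\[
f(x_1,\dots,x_n)=(x_1,\ x_2+\psi(x_1),\ x_3,\dots,x_n).
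\]
This homeomorphism is not affine. It maps $C\times\R^{n-1}$, a set of dimension $n-1$, onto itself. It acts as a translation on each of the countably many complementary components. So it preserves $\HH^u$ for $u>n-1$.
\end{proof}

By the first part of the theorem, this example does not preserve $\HH^{n-1}$. So Theorem~\ref{thm:up} has no counterpart for smaller exponents.

\section{Preservation of Hausdorff and Constructive Dimension}\label{sec:dim}

In this section $X\subseteq\R^n$ is Borel and $f:X\to\R^m$ is Borel.

\subsection{Tame maps}

\begin{definition}
A set $Z\subseteq X$ is \emph{$\eps$-tame} if there is a constant $C$ such that
\[
N_k(f(Z\cap Q))\le C\,2^{\eps k}\quad\text{for all $k\ge0$ and }Q\in\DD_k.
\]
The map $f$ is \emph{tame on} $S\subseteq X$ if, for every $\eps>0$, the set $S$ is a countable union of $\eps$-tame sets.
\end{definition}

This is a piecewise form, for maps, of the sufficient condition for faithfulness in \cite[Lemma 2]{AILT}.

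\begin{lemma}\label{lem:code}
If $f$ is tame on $S$, then there is an oracle $A$ such that every $x\in S$ satisfies
\begin{equation}\label{eq:cond}
\KC^A\bigl(Q_k(f(x))\mid Q_k(x)\bigr)=o(k).
\end{equation}
\end{lemma}

\begin{proof}
Write $S=\bigcup_jZ_{l,j}$, where $Z_{l,j}$ is $(1/l)$-tame. For all $l,j,k$ and $Q\in\DD_k$, let $A$ record the finite list of cubes of $\DD_k$ that meet $f(Z_{l,j}\cap Q)$. If $x\in Z_{l,j}$, then $Q_k(f(x))$ is determined by $Q_k(x)$, the pair $(l,j)$, and a position in one list. This takes $k/l+O(\log k)$ bits, and $l$ is arbitrary.
\end{proof}

\subsection{Hausdorff dimension}

We use Frostman's lemma for analytic sets \cite[Appendix B]{BP}. It gives $\HH^t_\infty(S)\le C_{m,t}\,\CC^t(S)$ for every analytic $S\subseteq\R^m$.

\begin{lemma}\label{lem:haustame}
If $\dim f(E)\le\dim E$ for all $E\subseteq X$, then there is a Borel set $N\subseteq X$ such that $\dim f(N)=0$ and $f$ is tame on $X\setminus N$.
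\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$, and put
\[
M=\frac{4n}{\eps},\qquad t=\frac{\eps}{2M},\qquad s=t\Bigl(1-\frac{\eps}{2m}\Bigr).
\]
Since $s<t$, the map $f$ sends $\HH^s$-null sets to $\HH^t$-null sets. By Theorem~\ref{thm:dec}(ii), $X$ is a countable union of bounded controlled sets. Fix one of them, $Z$. By Frostman's lemma there is a constant $C$ such that, for each $Q\in\DD_k$ meeting $Z$, the set $f(Z\cap Q)$ has a countable cover by closed sets $U$ with $\sum|U|^t\le C2^{-ks}$. Call a member of this cover \emph{small at level $k$} if $|U|\le2^{-Mk}$, and \emph{large} otherwise.

Each cover has at most $C2^{Mtk}=C2^{\eps k/2}$ large members. Each has diameter $O(2^{-ks/t})$, so it meets $O(2^{\eps k/2})$ cubes of $\DD_k$. Together, the large members of one cover meet $O(2^{\eps k})$ cubes.

The small members of one cover satisfy
\[
\sum|U|^\eps\le C2^{-Mk(\eps-t)}\le C2^{-2nk},
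\]
and there are $O(2^{nk})$ covers at level $k$. So $\sum|U|^\eps$ is finite when taken over the small sets of all levels. The Borel set $S_Z$ of points that lie in small sets at infinitely many levels therefore has $\HH^\eps(S_Z)=0$.

For each $k_0$, the points of $Z$ whose images avoid all small sets at levels $k\ge k_0$ form an $\eps$-tame set. The finitely many levels below $k_0$ only affect the constant, since $Z$ is bounded. Let $S_\eps$ be the union of the sets $S_Z$. Then $\dim S_\eps\le\eps$, and $X\setminus f^{-1}(S_\eps)$ is a countable union of $\eps$-tame sets.

Finally, put $S=\bigcup_{j\ge2}\bigcap_{l\ge j}S_{1/l}$ and $N=f^{-1}(S)$. Then $\dim S=0$. Every $x\notin N$ has $f(x)\notin S_{1/l}$ for arbitrarily large $l$. So $f$ is tame on $X\setminus N$.
\end{proof}

\begin{theorem}\label{thm:haus}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\dim f(E)\le\dim E$ for every $E\subseteq X$.
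\item[(b)] There is a Borel set $N$ with $\dim f(N)=0$ such that $f$ is tame on $X\setminus N$.
\item[(c)] For some oracle $A$, condition \eqref{eq:cond} holds at every $x\in X$ with $\cdim^A(f(x))>0$.
\item[(d)] For some oracle $A$, we have $\cdim^B(f(x))\le\cdim^B(x)$ for all $x\in X$ and all $B\ge_TA$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:haustame} shows that (a) implies (b). Given (b), join the oracle of Lemma~\ref{lem:code} to one that attains the minimum for $\dim f(N)$ in Fact~\ref{f:psp}. This gives (c).

Assume (c), and let $B\ge_TA$. If $\cdim^A(f(x))=0$, then $\cdim^B(f(x))=0$. Otherwise \eqref{eq:cond} gives
\begin{equation}\label{eq:K}
\KC^B(Q_k(f(x)))\le\KC^B(Q_k(x))+o(k).
\end{equation}
So (d) holds. Given (d) and a set $E$, let $B$ be the join of $A$ with an oracle that attains the minimum for $\dim E$. Then
\[
\dim f(E)\le\sup_{x\in E}\cdim^B(f(x))\le\sup_{x\in E}\cdim^B(x)=\dim E.\qedhere
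\]
\end{proof}

\subsection{Packing dimension}

The next lemma uses a kernel and category argument of the kind that is standard for packing dimension; compare Joyce and Preiss \cite{JP}.

\begin{lemma}\label{lem:packtame}
If $X$ is not a countable union of $\eps$-tame sets, then some $F\subseteq X$ satisfies
\[
\Dim F\le\frac{n\eps}{n+\eps}<\eps\le\Dim f(F).
\]
\end{lemma}

\begin{proof}
By Fact~\ref{f:borel}(c), there is a complete separable metric $d^*$ on $X$ in which the sets $X\cap Q$ and $f^{-1}(Q')$ are clopen, for all dyadic cubes $Q\subseteq\R^n$ and $Q'\subseteq\R^m$. Topological terms in $X$ refer to this metric, and $f$ is continuous. Remove from $X$ all open sets that are countable unions of $\eps$-tame sets. By separability, the remaining closed set $Z$ is nonempty, and no nonempty relatively open subset of $Z$ is $\eps$-tame.

We build finite sets $S_1\subseteq S_2\subseteq\cdots\subseteq Z$, starting from one point. At stage $i$, choose $x_i\in S_i$ and an integer $\ell_i\ge\#S_i$ larger than all earlier $\ell_j$. Choose a relatively open neighbourhood $O_i\subseteq Z\cap Q_{\ell_i}(x_i)$ of $x_i$ with $*$-diameter at most $1/i$ and bounded image. Since $O_i$ is not $\eps$-tame, there are $k_i\ge i$ and $Q\in\DD_{k_i}$ with $N_{k_i}(f(O_i\cap Q))\ge2^{\eps k_i}$. Let $P_i\subseteq O_i\cap Q$ consist of $\lceil2^{\eps k_i}\rceil$ points whose images lie in different cubes of $\DD_{k_i}$. Put $S_{i+1}=S_i\cup P_i$. We arrange that each point of $\bigcup_iS_i$ is chosen as $x_i$ infinitely often. Let $F$ be the closure of $\bigcup_iS_i$.

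Suppose that countably many compact sets cover $f(F)$. By the Baire category theorem, one of them, $S$, contains the image of a nonempty relatively open part of $F$. That part contains $P_i$ for infinitely many $i$. So $N_{k_i}(S)\ge2^{\eps k_i}$ infinitely often, and $\Dim f(F)\ge\eps$.

Now let $\ell_i\le\ell<\ell_{i+1}$. The stages after $i$ add no new cubes of $\DD_\ell$. Neither does taking the closure, because the cubes are open. So $N_\ell(F)\le\ell+N_\ell(P_i)$. If $\ell\le k_i$, then $N_\ell(P_i)=1$. Otherwise
\[
\log_2N_\ell(P_i)\le1+\min\{n(\ell-k_i),\ \eps k_i\}\le1+\frac{n\eps}{n+\eps}\,\ell.
\]
This gives the bound for $\Dim F$.
\end{proof}

\begin{theorem}\label{thm:pack}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Dim f(E)\le\Dim E$ for every $E\subseteq X$.
\item[(b)] $f$ is tame on $X$.
\item[(c)] For some oracle $A$, condition \eqref{eq:cond} holds at every $x\in X$.
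\item[(d)] For some oracle $A$, we have $\cDim^B(f(x))\le\cDim^B(x)$ for all $x\in X$ and all $B\ge_TA$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:packtame} shows that (a) implies (b), and Lemma~\ref{lem:code} shows that (b) implies (c). Condition (c) gives \eqref{eq:K} for every $x$, and hence (d). Finally, (d) implies (a) by Fact~\ref{f:psp}, as in Theorem~\ref{thm:haus}.
\end{proof}

\begin{corollary}\label{cor:groups}
Let $f:X\to Y$ be a Borel bijection between Borel subsets of Euclidean spaces. Then $f$ preserves the Hausdorff dimension of every set if and only if there is a Borel set $N$ with $\dim N=\dim f(N)=0$ such that $f$ preserves the packing dimension of every subset of $X\setminus N$. In particular, if $f$ preserves packing dimension, then it preserves Hausdorff dimension.
\end{corollary}

\begin{proof}
Suppose that $f$ preserves Hausdorff dimension. Theorem~\ref{thm:haus} gives exceptional sets $N_1\subseteq X$ for $f$ and $N_2\subseteq Y$ for $f^{-1}$. Put $N=N_1\cup f^{-1}(N_2)$. Then $\dim N=\dim f(N)=0$, and Theorem~\ref{thm:pack} applies to $f|_{X\setminus N}$ and to its inverse. Conversely, given $N$, Theorem~\ref{thm:pack} shows that $f$ is tame on $X\setminus N$ and that $f^{-1}$ is tame on $Y\setminus f(N)$. Now apply Theorem~\ref{thm:haus} to both maps.
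\end{proof}

The set $N$ cannot be dropped. A Borel bijection of $\R$ may exchange two disjoint Cantor sets that have Hausdorff dimension zero and different packing dimensions, and fix all other points.

\begin{remark}
Theorems 1.1 and 1.2 of \cite{Slutskyi} state criteria for a distribution function with independent digits to preserve packing dimension. They would give maps that preserve packing dimension but not Hausdorff dimension, in conflict with Corollary~\ref{cor:groups}. The following example shows that they are not sufficient as stated.

Let $n_j=2^{2^j}$. Take independent binary digits that equal $0$ with probability $3/4$ in the blocks $(n_j,2n_j]$ and are fair elsewhere. The distribution function $f$ meets both criteria. Let $E\subseteq[0,1]$ consist of the reals whose digits vanish outside the blocks $(2n_j,3n_j]$, so that $\Dim E=1/3$. For large $j$, any given nonempty relatively open part of the compact set $f(E)$ meets $2^{n_j}$ nonoverlapping intervals of length at least $(3/16)^{n_j}$. Hence $\Dim f(E)\ge1/\log_2(16/3)>1/3$.
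\end{remark}

\section{Open Problems}

We close with four questions that these methods do not answer.

\begin{enumerate}
\item Is there a decomposition principle with sharp constants for packing measures? Does one packing measure determine the higher ones?
\item Let $X,Y$ be self-similar Cantor sets and let $0<s<\dim X$. When are $(X,\HH^s)$ and $(Y,\HH^s)$ Borel isomorphic?
\item For which norms on $\R^n$ is every homeomorphism that preserves $\HH^{n-1}$ an isometry?
\item For a computable map $f$, how simple can the oracles in Theorems~\ref{thm:haus} and~\ref{thm:pack} be?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AILT} S.~Albeverio, G.~Ivanenko, M.~Lebid and G.~Torbin. On the Hausdorff dimension faithfulness and the Cantor series expansion. arXiv:1305.6036.

\bibitem{APT1} S.~Albeverio, M.~Pratsiovytyi and G.~Torbin. Fractal probability distributions and transformations preserving the Hausdorff--Besicovitch dimension. \emph{Ergodic Theory Dynam. Systems} 24 (2004), 1--16.

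\bibitem{APT2} S.~Albeverio, M.~Pratsiovytyi and G.~Torbin. Transformations preserving the Hausdorff--Besicovitch dimension. \emph{Cent. Eur. J. Math.} 6 (2008), 119--128.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{BP} C.~J.~Bishop and Y.~Peres. \emph{Fractals in Probability and Analysis}. Cambridge University Press, 2017.

\bibitem{Busemann} H.~Busemann. Intrinsic area. \emph{Ann. of Math.} 48 (1947), 234--267.

\bibitem{Elekes} M.~Elekes. Hausdorff measures of different dimensions are isomorphic under the Continuum Hypothesis. \emph{Real Anal. Exchange} 30 (2004/05), 605--616.

\bibitem{Falconer} K.~J.~Falconer. Sets with large intersection properties. \emph{J. London Math. Soc.} 49 (1994), 267--280.

\bibitem{Federer} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.

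\bibitem{HM} J.~M.~Hitchcock and E.~Mayordomo. Base invariance of feasible dimension. \emph{Inform. Process. Lett.} 113 (2013), 546--551.

\bibitem{Howroyd} J.~D.~Howroyd. On dimension and on the existence of sets of finite positive Hausdorff measure. \emph{Proc. London Math. Soc.} 70 (1995), 581--604.

\bibitem{JP} H.~Joyce and D.~Preiss. On the existence of subsets of finite positive packing measure. \emph{Mathematika} 42 (1995), 15--24.

\bibitem{Kechris} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Kirchheim} B.~Kirchheim. Rectifiable metric spaces: local structure and regularity of the Hausdorff measure. \emph{Proc. Amer. Math. Soc.} 121 (1994), 113--123.

\bibitem{LL} J.~H.~Lutz and N.~Lutz. Algorithmic information, plane Kakeya sets, and conditional dimension. \emph{ACM Trans. Comput. Theory} 10 (2018), article 7.

\bibitem{Maggi} F.~Maggi. \emph{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.

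\bibitem{Mathe} A.~M\'ath\'e. Hausdorff measures of different dimensions are not Borel isomorphic. \emph{Israel J. Math.} 164 (2008), 285--302.

\bibitem{NAV} S.~Nandakumar, Akhil S and P.~Vishnoi. Effective continued fraction dimension versus effective Hausdorff dimension of reals. In \emph{Mathematical Foundations of Computer Science}, 2023.

\bibitem{NPS} S.~Nandakumar, S.~Pulari and Akhil S. Point-to-set principle and constructive dimension faithfulness. arXiv:2403.08278.

\bibitem{Nikishin} E.~M.~Nikishin. Resonance theorems and superlinear operators. \emph{Russian Math. Surveys} 25 (1970), no.~6, 125--187.

\bibitem{PWY} A.~Pauly, L.~Westrick and L.~Yu. Luzin's (N) and randomness reflection. arXiv:2006.07517.

\bibitem{Slutskyi} O.~Slutskyi. On packing dimension preservation by distribution functions of random variables with independent $\tilde Q$-digits. \emph{Mod. Stoch. Theory Appl.} 2 (2015), 371--389.

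\bibitem{TV} G.~Torbin and Yu.~Voloshyn. On faithfulness and DP-transformations generated by arithmetic Cantor series expansions. arXiv:2601.07285.

\end{thebibliography}

\end{document}
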